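\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfh}{\mathbf{h}}

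\begin{document}
\setcounter{tocdepth}{1}
\numberwithin{equation}{section}

\title[Eisenstein congruences and Iwasawa $\lambda$-invariants]
{Residues of integral cohomology classes, and Hirano's theorem on Iwasawa $\lambda$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.\,Hirano extended a theorem of R.\,Greenberg and V.\,Vatsal, on the equality of the algebraic and analytic $\lambda$-invariants at an ordinary Eisenstein prime, to Hilbert cusp forms of parallel weight $2$. We give a short proof, which also removes his assumptions on torsion in cohomology. The main point is that the residue of an integral modular form at a cusp is also the residue of an integral Betti class satisfying the same Hecke relations.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Introduction}

This paper gives a short proof of the main theorem of Hirano \cite{Hira1}, which carries the work of Greenberg and Vatsal \cite{Gre--Vat} over to totally real fields. No result of \cite{Hira1} or of its companion \cite{Hira2} is used.

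Let $F$ be a totally real field of degree $n$, discriminant $\Delta_F$ and narrow class number $1$, with ring of integers $\go$. Take a non-zero ideal $\gn$ prime to $6\Delta_F$ and a prime $p\ge n+2$ prime to $6\gn\Delta_F$, and fix $\overline{\Q}\hookrightarrow\overline{\Q}_p\hookrightarrow\C$. Let $K/\Q_p$ be a finite extension containing the conjugates of $F$, with integers $\cO$, uniformizer $\varpi$ and residue field $\kappa$. Write $\Gamma$ for the Galois group of the cyclotomic $\Z_p$-extension $F_\infty/F$. We identify $\Lambda=\cO[[\Gamma]]$ with $\cO[[T]]$ by sending a generator $\gamma$ to $1+T$.

Consider a $p$-ordinary normalized eigenform $\bff\in S_2(\gn,\cO)$ with character $\varepsilon$. For $\gp\mid p$, let $\alpha_\gp$ be the unit root of $X^2-C(\gp,\bff)X+\varepsilon(\gp)N\gp$, and put $\alpha_p=\prod_{\gp|p}\alpha_\gp$. Suppose that
\[
\bar\rho_\bff\sim\begin{pmatrix}\bar\varphi&\ast\\0&\bar\psi\end{pmatrix},
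\]
and let $\varphi,\psi$ be the Teichm\"uller lifts of the diagonal characters. Put $\gn'=\lcm(\gn^2,\gm_\varepsilon\gm_\psi^2)$, where $\gm_\ast$ denotes a conductor, and let $\Sigma_0$ be the set of primes dividing $\gn'$. Deleting from $\bff$ the Euler factors at $\Sigma_0$ gives an eigenform $\bfg\in S_2(\gn',\cO)$. Its canonical period $\Omega_\bfg^{\mathbf 1}$ is recalled in \S\ref{ss:eigen}, and the Selmer groups are recalled in \S\ref{ss:defsel}.

\begin{thm}\label{thm:main}
Suppose that $\varphi$ is totally even and ramified at every $\gp\mid p$, and that $\psi$ is totally odd and unramified at every $\gp\mid p$. Let $\chi$ be a totally even $\cO$-valued narrow ray class character of conductor $\gn'$ and of order prime to $p$. Assume that the duals of $\Sel(F_\infty,A_{\varphi\chi})$ and $\Sel(F_\infty,A_{\psi\chi})$ have $\mu$-invariant $0$.
\begin{enumerate}[$(1)$]
\item The group $\Sel(F_\infty,A_{\bff\otimes\chi})$ is cofinitely generated and cotorsion over $\Lambda$, and its $\cO$-corank is
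\[
\lambda^{\mathrm{alg}}_{\bff\otimes\chi}=\lambda_{\varphi\chi,\Sigma_0}+\lambda_{\psi\chi,\Sigma_0},
\qquad\text{where }\lambda_{\theta,\Sigma_0}=\corank_\cO\Sel^{\Sigma_0}(F_\infty,A_\theta).
\]
\item There is $\sL_p(\bff,\chi,T)\in\cO[[T]]$ such that, for every finite order character $\rho$ of $\Gamma$, of conductor $p^m$,
\[
\sL_p(\bff,\chi,\rho(\gamma)-1)=e(\rho)\,\alpha_p^{-m}\,\tau(\chi^{-1}\rho^{-1})\frac{D(1,\bff,\chi\rho)}{(-2\pi i)^n\,\Omega_\bfg^{\mathbf 1}}.
\]
Here $e(\rho)=1$ if $\rho\ne1$, and $e(1)=\prod_{\gp|p}(1-\chi^{-1}(\gp)\alpha_\gp^{-1})(1-\varepsilon\chi(\gp)\alpha_\gp^{-1})$.
\item The series $\sL_p(\bff,\chi,T)$ is non-zero, and the degree $\lambda^{\mathrm{an}}_{\bff\otimes\chi}$ of its distinguished polynomial equals $\lambda^{\mathrm{alg}}_{\bff\otimes\chi}$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 0.1]{Hira1} with fewer hypotheses. We do not need its conditions (a) and (b), which ask that three cohomology groups be torsion-free. Nor do we need the vanishing of the $\mu$-invariants of $\varphi$ and $\psi$ themselves.

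\begin{rem}
The factor $e(1)$ is missing from the statement in \cite{Hira1}, whose Proposition 3.8 treats only conductors divisible by $p$. The values at $\rho\neq1$ determine the power series. So our $p$-adic $L$-function is the same as his, and the factor is forced.
\end{rem}

The overall plan, which compares both invariants with those of an Eisenstein series $\bfG\equiv\bfg$, is that of \cite{Gre--Vat} and \cite{Hira1}. For $F=\Q$, the underlying congruences of $L$-values go back to Mazur \cite{Maz}, Stevens \cite{Ste} and Vatsal \cite{Vat}. We now describe the three steps and say what is borrowed in each.

\textbf{Step 1.} Part (1). We follow the d\'evissage of \cite[\S2]{Gre--Vat}, but carry out the corank count of Greenberg \cite{Gre} modulo $\varpi$, and only for characters. The divisibility of the Selmer groups then comes out of the d\'evissage. The structure theorems of Weston \cite{We} used in \cite{Hira1} are not needed.

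\textbf{Step 2.} Part (2). We use the modular symbols of Manin \cite{Man}, in the form of \cite{MTT}. As in \cite{Hira2}, they are evaluated in cohomology relative to a part of the boundary. An operator $U(\gq)$ kills $\bfg$ and $\bfG$. We observe that it is bijective on the whole integral cohomology of that part of the boundary, so torsion does no harm.

\textbf{Step 3.} Part (3). Most of the saving is here. One must show that the class of $\bfG$ is integral and congruent to a class belonging to $\bfg$. For this, \cite{Hira1} relies on the main theorem of \cite{Hira2}. There, integrality is obtained from explicit cocycles on the boundary, congruence modules and the Iwasawa main conjecture. The congruence then comes from multiplicity one statements modulo $p$ and integral $p$-adic Hodge theory.

We keep only the last ingredient. The idea of using it for this purpose is Hirano's (\cite[\S7]{Hira2}; see also \cite{Hira3} and the earlier work of Faltings and Jordan \cite{Fal--Jor}). What we add is to apply it to the residue at a cusp. This gives a single statement, Proposition \ref{prop:key}. For the form $\bfG$ it yields the integrality, and for $(\bfG-\bfg)/\varpi$ it yields the congruence.

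\medskip
After the preliminaries of \S\ref{s:hmf}, Step 1 occupies \S\ref{s:sel}, Step 2 occupies \S\ref{s:padic}, and Step 3 occupies \S\S\ref{s:cong}--\ref{s:eq}.

\tableofcontents

\subsection{Notation}\label{ss:not}

Since the narrow class number is $1$, units of all signs exist, and the group $\go_+^\times$ of totally positive units consists of the squares of units. We choose totally positive generators $\vartheta$ of the different, $\nu$ of $\gn'$, and $\pi_\gp$ of each $\gp\mid p$, with $\prod\pi_\gp=p$. For $z\in F\otimes\C$, put $e_F(z)=\exp(2\pi i\operatorname{Tr}z)$.

A narrow ray class character $\eta$ modulo $(c)$, with $c\gg0$, is viewed as a function on $\go/c$ through totally positive representatives. It is totally even exactly when this function is trivial on $\go^\times$. If $\eta$ is primitive, its Gauss sum \cite[(3.9)]{Shi} is $\tau(\eta)=\sum_{a\bmod c}\eta(a)e_F(a/c\vartheta)$.

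The character $\psi$ is unramified outside $\gn$. Being non-trivial, it ramifies at some finite prime. Thus $\Sigma_0$ is the set of primes dividing $\gn$, and it is not empty. We fix $\gq\in\Sigma_0$.

Put $\psi'=\varepsilon\psi^{-1}$, so that $\varphi\equiv\omega\psi'\pmod\varpi$ with $\omega$ the Teichm\"uller character. Both $\psi$ and $\psi'$ are defined modulo $\mathfrak a=\lcm(\gn,\gm_\psi)$, and $\mathfrak a^2\mid\gn'$. As $\chi$ has conductor $\gn'$ and order prime to $p$, it follows that
\begin{equation}\label{eq:cond}
\text{$\psi\chi$, $\psi'\chi$ and their reductions are totally odd of conductor exactly $\gn'$.}
\end{equation}

\section{Hilbert modular varieties and their cohomology}\label{s:hmf}

\subsection{Varieties, forms and Hecke operators}\label{ss:var}

In this subsection we set up the analytic notation. Let $\Gamma_0(\gn')$ be the group of $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\go)$ with $c\in\gn'$, and let $\Gamma_1(\gn')$ be its subgroup with $d\equiv1\pmod{\gn'}$. The latter is torsion-free. Indeed, an element of prime order $\ell$ would have trace $\zeta_\ell+\zeta_\ell^{-1}\in F$ congruent to $2$ modulo $\gq$, which forces $\gq\mid\ell$ and $\ell\mid6\Delta_F$. We work on the manifold
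\[
Y=\Gamma_1(\gn')\backslash\mathfrak H^n,
\]
and write $V=H^n(Y,\C)$. Let $L$ be the image of $H^n(Y,\cO)$ in $V$.

A unit $u$ acts on $Y$ by $x+iy\mapsto ux+i|u|y$. After a rescaling of the coordinate, $Y/\go_+^\times$ is the variety $Y(\gn')$ of \cite{Hira1}. The induced action of $W_G=\go^\times/\go_+^\times\simeq\{\pm1\}^n$ is that of the Weyl group.

The space $M_2(\gn',\C)$ consists of the $\go_+^\times$-invariant forms of weight $2$ for $\Gamma_1(\gn')$. For such a form we write
\[
\bfh(z)=C(0,\bfh)+\sum_{0\ll\xi\in\go}C(\xi,\bfh)\,e_F(\xi z/\vartheta),\qquad
D(s,\bfh,\eta)=\sum_{(\xi)}\frac{\eta(\xi)C(\xi,\bfh)}{N\xi^{s}} .
\]
It lies in $M_2(\gn',\cO)$ if all its coefficients lie in $\cO$. We denote by $\omega_\bfh$ both the form $\Delta_F^{-1}\bfh\,dz_1\wedge\dots\wedge dz_n$ and its class in $V$. The factor $\Delta_F^{-1}$ accounts for the rescaling.

For a prime $\mathfrak l\nmid p$, choose a generator $l\gg0$. Let $Y_l$ be the covering of $Y$ defined by $b\equiv0\pmod l$. The maps $z\mapsto z$ and $z\mapsto z/l$ induce $p_1,p_2\colon Y_l\to Y$, and $p_{1*}p_2^*$ acts on the forms $\omega_\bfh$ as the usual operator $T(\mathfrak l)$ or $U(\mathfrak l)$. By a \emph{Hecke operator} we mean a polynomial over $\cO$ in these operators and in the automorphisms of $Y$ given by $\Gamma_0(\gn')$ and $\go_+^\times$. We abbreviate $U(\gq)$ to $U$.

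Given a cusp $s$, move it to $\infty$, and let $\mathbb S_s$ be the quotient of $\R^n+iy$ by the translations in its stabilizer. We define the \emph{residue} of $x\in V$ by
\[
\res_s(x)=\int_{\mathbb S_s}x .
\]
Thus $\res_s(\omega_\bfh)$ is the constant term of $\bfh$ at $s$, up to a non-zero factor.

\subsection{The Eisenstein series}

We regard $\psi$ and $\psi'$ as characters modulo $\mathfrak a$. By \cite[Proposition 3.4]{Shi}, there is an Eisenstein eigenform $\bfG\in M_2(\gn',\C)$ with character $\varepsilon$ such that
\[
D(s,\bfG)=L^{\Sigma_0}(s,\psi)\,L^{\Sigma_0}(s-1,\psi').
\]
The superscript means that the Euler factors at $\Sigma_0$ are omitted. The unit root of $\bfG$ at $\gp\mid p$ is $\psi(\gp)$.

\begin{lem}\label{lem:G}
We have $U\bfg=U\bfG=0$, and $\bfG$ vanishes at the cusps in $\Gamma_0(\gn')\infty$. Moreover $\alpha_\gp\equiv\psi(\gp)\pmod\varpi$ for all $\gp\mid p$, and $(\bfG-\bfg)/\varpi\in M_2(\gn',\cO)$.
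\end{lem}

\begin{proof}
The weight $2$ forms $U\bfg$ and $U\bfG$ have no non-constant terms, so they are zero. Since $U$ preserves the constant term at $\infty$, we get $C(0,\bfG)=0$. As $\bfG$ has a character, it vanishes on all of $\Gamma_0(\gn')\infty$.

By \cite[Theorem 2.1.4]{Wil88}, $\rho_\bff|_{G_{F_\gp}}$ has an unramified quotient of rank one on which Frobenius acts by $\alpha_\gp$. Its reduction is $\bar\psi$, because $\bar\varphi$ is ramified. Hence $\alpha_\gp\equiv\psi(\gp)$, and the Euler factors of $\bfg$ and $\bfG$ at $\gp$ are congruent. Those at primes not dividing $\gn'p$ are congruent by the shape of $\bar\rho_\bff$, and those at $\Sigma_0$ are trivial.
\end{proof}

\subsection{Eigenspaces and the canonical period}\label{ss:eigen}

Let $V_\bfg$ and $V_\bfG$ be the subspaces of $V$ on which all Hecke operators act as they do on $\bfg$ and on $\bfG$, respectively.

\begin{lem}\label{lem:eigen}
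We have $V_\bfG=\C\,\omega_\bfG$, and the classes $w^*\omega_\bfg$ for $w\in W_G$ form a basis of $V_\bfg$. In particular, all residues vanish on $V_\bfg$.
\end{lem}

\begin{proof}
We use the Eichler--Shimura--Harder decomposition (\cite{Ha}, \cite[Chapter III]{Fre}). It says that $V^{\go_+^\times}$ is the direct sum of $M_2(\gn',\C)$, the translates $w^*S_2(\gn',\C)$ for $w\ne1$, and the classes of $\mathrm{SL}_2(\R)^n$-invariant forms. On the last summand $U$ acts by $N\gq\neq0$, so it contributes nothing.

Suppose that $\bfh\in M_2(\gn',\C)$ has the eigenvalues of $\bfg$ (resp.\ $\bfG$) away from $p$. The level is prime to $p$, so strong multiplicity one \cite[Theorem 4.4]{Jac--Sha} shows that it has the same eigenvalues above $p$ as well. Comparing Fourier coefficients, $\bfh$ is a multiple of $\bfg$ (resp.\ $\bfG$). Since $W_G$ commutes with the Hecke operators, this gives the bases. The last assertion holds because the units permute the tori $\mathbb S_s$.
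\end{proof}

For $x\in V^{\go_+^\times}$, put $x^+=2^{-n}\sum_{w\in W_G}w^*x$. The canonical period is defined by
\[
\omega_\bfg^+=\Omega_\bfg^{\mathbf 1}\,\delta_\bfg ,
\]
where $\delta_\bfg$ generates the intersection of $\C\,\omega_\bfg^+$ with the image of $H_c^n(Y(\gn'),\cO)$. We shall use only that $0\neq\delta_\bfg\in L$.

\section{Selmer groups}\label{s:sel}

\subsection{Definitions}\label{ss:defsel}

Let $F_\Sigma$ be the maximal extension of $F$ unramified outside $\gn'p\infty$, and put $\cG=\Gal(F_\Sigma/F_\infty)$. Every $\gp\mid p$ is totally ramified in $F_\infty$.

In this section a \emph{module} is a discrete torsion $\cO$-module $B$ with an action of $\Gal(F_\Sigma/F)$, together with an unramified quotient $B_\gp^-$ of $B|_{G_{F_\gp}}$ for each $\gp\mid p$. A sequence of modules is called exact if it is exact both on the $B$ and on the $B_\gp^-$. Put
\[
Q(B)=\bigoplus_{\gp|p}\frac{H^1(F_{\infty,\gp},B_\gp^-)}{H^1_{\mathrm{ur}}(F_{\infty,\gp},B_\gp^-)},\qquad
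S(B)=\ker\bigl(H^1(\cG,B)\to Q(B)\bigr).
\]
The functor $Q$ is exact. Indeed, $F_{\infty,\gp}$ and its residue field both have $p$-cohomological dimension $1$, and inflation is bijective on $H^0$ and injective on $H^1$. So the cone of inflation has cohomology only in degree $1$.

For $\ast\in\{\bff\otimes\chi,\varphi\chi,\psi\chi\}$, let $A_\ast$ be the corresponding Galois lattice tensored with $K/\cO$. As $A_{\ast,\gp}^-$ we take, respectively, the unramified quotient of corank one, the zero module, and all of $A_{\psi\chi}$. By definition $\Sel^{\Sigma_0}(F_\infty,A_\ast)=S(A_\ast)$, and $\Sel(F_\infty,A_\ast)$ is the subgroup of classes that are locally trivial above $\Sigma_0$.

Put $\Phi=A_{\varphi\chi}[\varpi]$ and $\Psi=A_{\psi\chi}[\varpi]$. Since $\Phi$ is ramified at $\gp$, it maps to zero in any unramified quotient. We therefore have an exact sequence of modules
\begin{equation}\label{eq:res}
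0\to\Phi\to A_{\bff\otimes\chi}[\varpi]\to\Psi\to0 .
\end{equation}

Let $w$ be a place of $F_\infty$ above $\Sigma_0$. Let $J$ be the kernel of the map from its inertia group onto $\Z_p(1)$; it has order prime to $p$. By \eqref{eq:cond}, $\Phi^J=\Psi^J=0$. Hence $A_\ast^J=0$ and $H^1(F_{\infty,w},A_\ast)=0$. In all three cases, then,
\begin{equation}\label{eq:prim}
\Sel(F_\infty,A_\ast)=\Sel^{\Sigma_0}(F_\infty,A_\ast)=S(A_\ast).
\end{equation}
The duals of $S(A_{\varphi\chi})$ and $S(A_{\psi\chi})$ are components of the classical $p$-ramified and unramified Iwasawa modules. They are $\Lambda$-torsion by \cite{Iwa}. So our assumption on $\mu$ says that $S(A_{\varphi\chi})[\varpi]$ and $S(A_{\psi\chi})[\varpi]$ are finite.

\subsection{The algebraic $\lambda$-invariant}

In this subsection we prove Theorem \ref{thm:main} (1). Call a module $B$ \emph{regular} if $H^0(\cG,B)=H^2(\cG,B)=0$ and $H^1(\cG,B)\to Q(B)$ is onto.

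\begin{lem}\label{lem:char}
The modules $\Phi$ and $\Psi$ are regular, and $S(\Phi)$ and $S(\Psi)$ are finite.
\end{lem}

\begin{proof}
Let $B=A_\theta[\varpi]$ be one of them. The character $\theta$ is non-trivial of order prime to $p$, so $H^0(\cG,A_\theta)=0$. Hence $S(B)$ embeds in the finite group $S(A_\theta)[\varpi]$.

A cofinitely generated $\kappa[[\Gamma]]$-module $N$ has corank $\dim N^\Gamma-\dim H^1(\Gamma,N)$. Thus the Hochschild--Serre sequence and Tate's global and local Euler characteristic formulas \cite[(8.7.4), (7.3.1)]{NSW} give
\[
\corank H^1(\cG,B)-\corank H^2(\cG,B)=\corank Q(B).
\]
Indeed, by the parity assumptions both sides are $0$ for $\Phi$ and $n$ for $\Psi$. Since $S(B)$ is finite, $H^2(\cG,B)$ and the cokernel $C$ of $H^1(\cG,B)\to Q(B)$ are finite too.

Now $H^1(\Gamma,H^2(\cG,B))$ embeds in $H^3(F_\Sigma/F,B)=0$. Likewise $H^1(\Gamma,C)$ is a subquotient of $\bigoplus_\gp H^2(F_\gp,B_\gp^-)$. This vanishes by local duality, as $B_\gp^-$ is unramified and $\mu_p$ is not. A finite $p$-primary $\Gamma$-module with trivial $H^1$ is zero. Hence $H^2(\cG,B)=C=0$.
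\end{proof}

\begin{lem}\label{lem:dev}
Let $0\to B'\to B\to B''\to0$ be exact, with $B'$ regular and $H^0(\cG,B'')=0$. Then $0\to S(B')\to S(B)\to S(B'')\to0$ is exact. If $B''$ is also regular, then so is $B$.
\end{lem}

\begin{proof}
Both $H^1(\cG,-)$ and $Q$ take the given sequence to a short exact sequence. Apply the snake lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(1)$]
Apply the two lemmas to \eqref{eq:res}. We find that $A_{\bff\otimes\chi}[\varpi]$ is regular and that
\[
\dim_\kappa S(A_{\bff\otimes\chi}[\varpi])=\dim_\kappa S(\Phi)+\dim_\kappa S(\Psi)<\infty .
\]
Next apply Lemma \ref{lem:dev} to $0\to A_\ast[\varpi]\to A_\ast\xrightarrow{\varpi}A_\ast\to0$, for each of the three modules. It shows that $S(A_\ast)$ is divisible, with $\varpi$-torsion $S(A_\ast[\varpi])$. So $S(A_\ast)$ is cofree over $\cO$ of corank $\dim_\kappa S(A_\ast[\varpi])$. We conclude by \eqref{eq:prim}.
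\end{proof}

\section{Construction and integrality of $p$-adic $L$-functions}\label{s:padic}

\subsection{Relative cohomology classes}

Let $\overline Y$ be the Borel--Serre compactification of $Y$. Let $\partial$ be the part of its boundary lying over $\Gamma_0(\gn')\infty$. These cusps are $\infty$ and the $b\in F$ whose denominator is divisible by $\gn'$; we call such $b$ \emph{admissible}. Put
\[
V^0=\{x\in V^{\go_+^\times}\mid Ux=0\},\qquad L^0=L\cap V^0 .
\]

\begin{lem}\label{lem:lift}
Every $x\in V^0$ has a unique lift $\tilde x\in H^n(\overline Y,\partial;\C)$ killed by $U$. If $x\in L^0$, then $\tilde x$ comes from $H^n(\overline Y,\partial;\cO)$.
\end{lem}

\begin{proof}
Let $l$ be the chosen generator of $\gq$. The covering $p_1\colon Y_l\to Y$ has degree $N\gq$, and translations represent its cosets. So $\infty$ is the only cusp of $Y_l$ above $\infty$. Its stabilizer is $l\go\rtimes\{u\in\go^\times\mid u\equiv1\bmod\gn'\}$, which $p_2$ carries isomorphically onto the stabilizer of $\infty$ in $\Gamma_1(\gn')$.

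Each class in $\Gamma_0(\gn')/\Gamma_1(\gn')$ contains a matrix with upper right entry divisible by $l$. So this group acts on $Y_l$ compatibly with $p_1$ and $p_2$. It follows that $p_2$ maps $p_1^{-1}(\partial)$ homeomorphically onto $\partial$.

Thus $U=p_{1*}p_2^*$ acts on the exact sequence
\[
H^{n-1}(\partial,\cO)\to H^n(\overline Y,\partial;\cO)\to H^n(Y,\cO)\to H^n(\partial,\cO).
\]
On the outer terms $p_2^*$ is bijective, and $p_{1*}$ is onto because $p_{1*}p_1^*=N\gq$ is a unit. So $U$ is onto, hence bijective, on these finitely generated modules.

By Fitting's lemma, each term splits functorially into a part where $U$ is bijective and a part where $U$ is topologically nilpotent. The nilpotent parts of the two middle terms are therefore isomorphic. After tensoring with $\C$ they contain the kernels of $U$, and both claims follow.
\end{proof}

\subsection{Modular symbols}

Let $b$ be admissible, and let $c\in\go$ be non-zero with $cb\in\go$. Let $E$ be a subgroup of finite index in $E_c=\{u^2\mid u\in\go^\times,\ u\equiv1\bmod c\}$. For such $u$, the matrix $\left(\begin{smallmatrix}u&(u^{-1}-u)b\\0&u^{-1}\end{smallmatrix}\right)$ lies in $\Gamma_1(\gn')$ and sends $b+iy$ to $b+iu^2y$. Hence $y\mapsto b+iy$ maps $\R_+^n/E$ to $Y$. Its two ends go to the cusps $\infty$ and $b$, so it defines an $n$-cycle $Z_{b,E}$ of $(\overline Y,\partial)$. For $x\in V^0$, put
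\[
\{b\}_x=[\go_+^\times:E]^{-1}\int_{Z_{b,E}}\tilde x .
\]
This is independent of $E$, and depends only on $b$ modulo $\go$. The units commute with $U$, so the uniqueness of $\tilde x$ gives
\begin{equation}\label{eq:unit}
\{ub\}_x=\{b\}_{u^*x}\qquad(u\in\go^\times).
\end{equation}

For $m\ge1$, put $\Gamma^{(m)}=\Gamma/\Gamma^{p^{m-1}}$. Let $a\mapsto\sigma_a$ be the Artin map $(\go/\nu p^m)^\times\to\Gamma^{(m)}$. Let $\beta=(\beta_\gp)_{\gp|p}$ be any family in $\cO^\times$. For a set $P$ of primes above $p$, write $\beta_P=\prod_{\gp\in P}\beta_\gp$ and $\pi_P=\prod_{\gp\in P}\pi_\gp$, and let $\beta_p$ be the product of all the $\beta_\gp$. Define
\begin{align*}
\{b\}_x^\beta&=\sum_P(-1)^{|P|}\varepsilon(\pi_P)\beta_P^{-1}\{\pi_Pb\}_x,\\
\Theta_m^\beta(x)&=\beta_p^{-m}\sum_{a\in(\go/\nu p^m)^\times}\chi^{-1}(a)\,\{a/\nu p^m\}_x^\beta\;\sigma_a^{-1}\ \in\C[\Gamma^{(m)}].
\end{align*}

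\begin{lem}\label{lem:theta}
We have $\Theta_m^\beta(x)=\Theta_m^\beta(x^+)$. If $x\in L^0$, then $\Theta_m^\beta(x)$ lies in $\cO[\Gamma^{(m)}]$, and its reduction modulo $\varpi$ depends only on $x$ modulo $\varpi L^0$ and on $\beta$ modulo $\varpi$.
\end{lem}

\begin{proof}
Both $\chi$ and $\sigma$ are trivial on $\go^\times$, so the first claim follows from \eqref{eq:unit}.

Put $c=\nu p^m$ and fix $P$. By \eqref{eq:unit} again, the term $\chi^{-1}(a)\{\pi_Pa/c\}_x\sigma_a^{-1}$ is constant on each $\go_+^\times$-orbit in $(\go/c)^\times$. The stabilizer $E'$ of a point satisfies $E'^2\subset E_c\subset E'$. So the orbit has $2^{-j}[\go_+^\times:E_c]$ elements for some $j$. By Lemma \ref{lem:lift}, the sum over the orbit is an $\cO$-linear map $L^0\to\cO[\Gamma^{(m)}]$. Finally, $\Theta_m^\beta$ is a combination of these maps with coefficients $\pm\varepsilon(\pi_P)\beta_P^{-1}\beta_p^{-m}$.
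\end{proof}

\subsection{Distribution and interpolation}

In this subsection we treat $\bfg$ and $\bfG$ together.

\begin{prop}\label{prop:interp}
Let $\bfh$ be $\bfg$ or $\bfG$, and let $\beta$ be its family of unit roots. The elements $\Theta_m^\beta(\omega_\bfh)$ are compatible as $m$ varies. If $\rho$ has conductor $p^m$, their value at $\rho$ is
\[
e(\rho)\,\beta_p^{-m}\,\tau(\chi^{-1}\rho^{-1})\frac{D(1,\bfh,\chi\rho)}{(-2\pi i)^n},
\]
where $e(\rho)$ is as in Theorem \ref{thm:main}, with $\beta$ in place of $\alpha$.
\end{prop}

\begin{proof}
The group $H^n(\overline Y,\partial;\C)$ is computed by the forms that, with their differentials, decrease rapidly at the cusps in $\partial$ (integrate along the rays into these cusps; cf.\ \cite[Theorem 5.2]{Bo}). By Lemma \ref{lem:G}, $\omega_\bfh$ is such a form and is killed by $U$. It therefore represents the lift of Lemma \ref{lem:lift}. Consequently
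\[
\{b\}:=\{b\}^\beta_{\omega_\bfh}=\frac{i^n}{\Delta_F\,[\go_+^\times:E]}\int_{\R_+^n/E}\bfh^\beta(b+iy)\,dy,
\]
where $\bfh^\beta(z)=\sum_P(-1)^{|P|}\varepsilon(\pi_P)N(\pi_P)\beta_P^{-1}\bfh(\pi_Pz)$ is the $p$-stabilization of $\bfh$. Its coefficients satisfy $C(\pi_P\xi,\bfh^\beta)=\beta_PC(\xi,\bfh^\beta)$, whence
\begin{equation}\label{eq:dist}
\sum_{v\bmod\pi_P}\{(b+v)/\pi_P\}=\beta_P\{b\}.
\end{equation}
The case $\pi_P=p$ is the compatibility.

Let $\eta$ be a totally even primitive character of conductor $(c)$, with $c\gg0$ and $\nu\mid c$. Then
\[
\sum_{a\bmod c}\eta^{-1}(a)\,\bfh^\beta(z+a/c)=\tau(\eta^{-1})\sum_{\xi\gg0}\eta(\xi)C(\xi,\bfh^\beta)\,e_F(\xi z/\vartheta).
\]
Put $z=iy$ and integrate against $N(y)^{s-1}dy$ over $\R_+^n/E$. The integral is entire in $s$, by the decay at both ends. For large $\operatorname{Re}s$ it can be unfolded and computed term by term. At $s=1$ we get
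\begin{equation}\label{eq:mellin}
\sum_{a\bmod c}\eta^{-1}(a)\{a/c\}=\tau(\eta^{-1})\frac{D(1,\bfh^\beta,\eta)}{(-2\pi i)^n}.
\end{equation}

Since $p$ is unramified in $F$, a character $\rho$ of order $p^{m-1}>1$ has conductor $p^m\go$. Then $D(s,\bfh^\beta,\chi\rho)=D(s,\bfh,\chi\rho)$, and \eqref{eq:mellin} with $\eta=\chi\rho$ is the claim.

For $\rho=1$, use $\Theta_1^\beta$ and remove the condition $(a,p)=1$ by inclusion and exclusion. By \eqref{eq:dist}, the value is
\[
\prod_{\gp|p}(1-\chi^{-1}(\gp)\beta_\gp^{-1})\sum_{a\bmod\nu}\chi^{-1}(a)\{a/\nu\}.
\]
Now use \eqref{eq:mellin} and $D(1,\bfh^\beta,\chi)=\prod_{\gp|p}(1-\varepsilon\chi(\gp)\beta_\gp^{-1})\,D(1,\bfh,\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} $(2)$]
The class $\delta_\bfg$ lies in $L^0$. By Lemma \ref{lem:theta}, the elements $\Theta_m^\alpha(\delta_\bfg)$ are integral and equal to $\Theta_m^\alpha(\omega_\bfg)/\Omega_\bfg^{\mathbf 1}$. Put
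\[
\sL_p(\bff,\chi,T)=\varprojlim_m\Theta_m^\alpha(\delta_\bfg)\in\Lambda .
\]
Proposition \ref{prop:interp} gives its values, since $D(s,\bfg,\chi\rho)=D(s,\bff,\chi\rho)$.
\end{proof}

\section{Congruence between cohomology classes}\label{s:cong}

Enlarging $K$ does not change the $\lambda$-invariants, so from now on we enlarge it freely.

\subsection{Integral models and the comparison theorem}

In this subsection we state the two general results that we need. Let $W$ be the ring of integers of a finite unramified extension of $\Q_p$. A \emph{good pair} is a smooth projective $W$-scheme $X$ of relative dimension $n$, with a relative simple normal crossings divisor $D$. For $X^\circ=X\setminus D$, put
\[
L(X^\circ)=H^n(X^\circ(\C),\Z_p)/\text{torsion},\qquad
M(X^\circ)=H^n(X,\Omega^\bullet_{X/W}(\log D))/\text{torsion}.
\]
We identify Betti and \'etale cohomology through $\overline\Q_p\hookrightarrow\C$. Recall that $M(X^\circ)\otimes_W\C=H^n(X^\circ(\C),\C)$.

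Let $\mathrm{MF}$ be the category of finitely generated Fontaine--Laffaille modules over $W$ with weights in $[0,p-2]$. It is abelian, and its kernels and cokernels are those of the underlying $W$-modules. The covariant functor $\mathbf T$ of \cite{Fon--Laf}, from $\mathrm{MF}$ to $\Z_p$-modules, is $\Z_p$-linear, exact and faithful. The next theorem is the only place where $p\ge n+2$ is used.

\begin{thm}[{Faltings \cite[Theorems 4.1 and 5.3]{Fal}}]\label{thm:faltings}
For every good pair, $M(X^\circ)$ is an object of $\mathrm{MF}$, and there is a natural isomorphism $\mathbf TM(X^\circ)\simeq L(X^\circ)$. The same holds with compact supports, compatibly with Poincar\'e duality.
\end{thm}

Thus, if a morphism $X_1^\circ\to X_2^\circ$ extends to $X_1\to X_2$, then $\mathbf T$ takes its de Rham pull-back to its Betti pull-back. If $X_1^\circ\to X_2^\circ$ is finite, the same is true of the trace, which is dual to the pull-back with compact supports.

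The second result is the arithmetic theory of toroidal compactifications (\cite{Rap}, \cite{Dim04}, \cite[\S\S6.4, 7.3]{Lan}; see the summary in \cite[\S1]{Dim05}). It provides good pairs $(X,D)$, one for each sufficiently fine smooth projective fan, with $X^\circ(\C)=Y$. We write $Y$ for $X^\circ$ too. The Hecke correspondences of \S\ref{ss:var}, being prime to $p$, extend to morphisms of such pairs that are finite over $Y$. So the isomorphism $\mathbf TM(Y)\simeq L(Y)$ commutes with them.

Assume that $W\subset\cO$. Put $q_j=e_F(\xi_jz/\vartheta)$ for a $\Z$-basis $(\xi_j)$ of $\go$. The $q$-expansion and Koecher principles say that, for $\bfh\in M_2(\gn',\cO)$,
\begin{equation}\label{eq:qexp}
\bfh\,\frac{dq_1}{q_1}\wedge\dots\wedge\frac{dq_n}{q_n}=\pm(2\pi i)^n\Delta_F^{1/2}\,\omega_\bfh
\quad\text{lies in}\quad H^0(X,\Omega^n_{X/W}(\log D))\otimes_W\cO .
\end{equation}

\subsection{Residues of integral classes}

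We first write the residue as a pull-back followed by a trace, so that Theorem \ref{thm:faltings} applies to it. This is a routine use of Bertini's theorem.

\begin{lem}\label{lem:trace}
Let $s$ be a cusp. For suitable $W$ and $X$, there are a good pair $(X,D')$ with $D'\supset D$ and a finite morphism $t\colon X\to\mathbb P^n_W$ with $t^{-1}(\mathbb G_m^n)=X\setminus D'$, such that
\[
\res_s(x)=\pm\int_{(S^1)^n}t_*\bigl(x|_{X\setminus D'}\bigr)\qquad\text{for all }x\in V .
\]
\end{lem}

\begin{proof}
If the fan is fine enough and $W$ is large enough, there are components $D_1,\dots,D_n$ of $D$ over $s$ that meet in a single $W$-point $z_0$. In toric coordinates, a small torus around $z_0$ is $\mathbb S_s$. Let $D_0$ be the sum of the remaining components of $D$.

Choose an ample line bundle $\mathcal A$ such that all the $\mathcal A(-D_j)$ are very ample. Enlarge $W$ and apply Bertini's theorem to the special fibre. This gives $H_j\in|\mathcal A(-D_j)|$ such that $D'=D+\sum_{j=0}^nH_j$ has relative simple normal crossings. At most $n$ components of $D'$ pass through any point, so the $n+1$ divisors $D_j+H_j$ have no common point. They define a morphism $t\colon X\to\mathbb P^n_W$, which is finite because $t^*\mathcal O(1)=\mathcal A$ is ample.

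At a point above $(1:0:\dots:0)$, the coordinates $t_1,\dots,t_n$ cut out transversal branches of $D'$. So $t$ is \'etale there. The preimage of the torus $|t_1|=\dots=|t_n|=\epsilon$ is therefore a disjoint union of small tori, one around each such point. A point other than $z_0$ lies on some $H_j$ with $j\geq 1$. Its torus then bounds in $Y$, as one sees by filling in the disc $|t_j|\le\epsilon$. Only $\mathbb S_s$ contributes to the integral.
\end{proof}

\begin{prop}\label{prop:key}
Let $s$ be a cusp, and suppose that $\cO$ contains the ring $W$ of Lemma \ref{lem:trace}. Let $\bfh\in M_2(\gn',\cO)$, and let $I$ be a set of Hecke operators that kill $\bfh$. Then there is $x\in L$, killed by $I$, with $\res_s(x)=\res_s(\omega_\bfh)$.
\end{prop}

\begin{proof}
We have $L=L(Y)\otimes_{\Z_p}\cO$. Put $M=M(Y)\otimes_{\Z_p}\cO$, and define $L_0$ and $M_0$ in the same way for $\mathbb G_m^n$. Integration over $(S^1)^n$ identifies $L_0$ with $\cO$. The module $M_0$ is free over $W\otimes_{\Z_p}\cO$ on $dt/t=\bigwedge_jdt_j/t_j$.

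Let $r\colon M\to M_0$ be restriction to $X\setminus D'$ followed by $t_*$. By Theorem \ref{thm:faltings} and Lemma \ref{lem:trace}, $\mathbf T(r)=\pm\res_s$. Write $[I]$ for the common kernel of $I$, and consider the ideal $\mathfrak b=\res_s(L[I])$ of $\cO$. Since $\mathbf T$ is exact, it takes
\[
r\colon M[I]\to M_0/\mathfrak bM_0\qquad\text{to}\qquad\pm\res_s\colon L[I]\to\cO/\mathfrak b .
\]
The second map is zero and $\mathbf T$ is faithful. Hence $r(M[I])\subset\mathfrak bM_0$.

The form \eqref{eq:qexp} defines a class in the direct summand $M(Y)\otimes_W\cO$ of $M$. This summand embeds in $V$, so the class is killed by $I$. Its image under $r$ is therefore $b\,dt/t$ for some $b\in\mathfrak b$. Integrating over $(S^1)^n$ gives $\Delta_F^{1/2}\res_s(\omega_\bfh)=\pm b$. As $\Delta_F^{1/2}\in\cO^\times$, we obtain $\res_s(\omega_\bfh)\in\mathfrak b$.
\end{proof}

\subsection{The congruence}

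Two applications of Proposition \ref{prop:key} now give what we need.

\begin{thm}\label{thm:cong}
The class $\omega_\bfG$ lies in $L^0$, and there is $y\in L^0\cap V_\bfg$ with $\omega_\bfG\equiv y\pmod{\varpi L^0}$.
\end{thm}

\begin{proof}
Since $\bfG$ is not cuspidal, there is a cusp $s$ with $\res_s(\omega_\bfG)\ne0$. Apply Proposition \ref{prop:key} to $\bfG$ and all the operators that kill it. We get a class in $L\cap V_\bfG$ with the same residue as $\omega_\bfG$. By Lemma \ref{lem:eigen}, this class is $\omega_\bfG$.

Next apply the proposition to $(\bfG-\bfg)/\varpi$, which is integral by Lemma \ref{lem:G}, and to the set $I$ of operators that kill both $\bfG$ and $\bfg$. We get $x\in L[I]$ with $\res_s(\varpi x)=\res_s(\omega_\bfG)$. The two systems of eigenvalues are distinct, so $V[I]=V_\bfg\oplus V_\bfG\subset V^0$. By Lemma \ref{lem:eigen}, the kernel of $\res_s$ on this space is $V_\bfg$. Take $y=\omega_\bfG-\varpi x$.
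\end{proof}

\section{Equality of the $\lambda$-invariants}\label{s:eq}

\subsection{The $p$-adic $L$-function of the Eisenstein series}

We begin by recalling two theorems on abelian $L$-functions. Let $\theta$ be a totally odd $\cO$-valued character of conductor $\gn'$.

For each ideal $\mathfrak c$ prime to $\gn'p$, Deligne and Ribet \cite{Del--Ri} construct a $\Z_p$-valued measure on the narrow ray class group modulo $\gn'p^\infty$. Its integral against $\theta\rho$, for $\rho\neq1$ of finite order, is $(1-\theta\rho(\mathfrak c)N\mathfrak c)L(0,\theta\rho)$. Since $\theta$ is unramified at $p$, we can choose $\mathfrak c$ with $\theta(\mathfrak c)N\mathfrak c\not\equiv1\pmod\varpi$. The first factor is then given by a unit of $\Lambda$. So there is $\sL_\theta\in\Lambda$ with $\rho(\sL_\theta)=L(0,\theta\rho)$ for all such $\rho$, and $\sL_\theta$ modulo $\varpi$ depends only on $\theta$ modulo $\varpi$.

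Suppose that $\theta$ has order prime to $p$. The main conjecture proved by Wiles \cite[Theorems 1.2--1.4]{Wil90} says in particular that $\sL_\theta$ has the same $\mu$- and $\lambda$-invariants as the dual of $\Sel(F_\infty,A_{\theta^{-1}})$, and as the dual of $\Sel(F_\infty,A_{\omega\theta})$.

Write $\Theta_m^\psi$ for $\Theta_m^\beta$ with $\beta_\gp=\psi(\gp)$. By Theorem \ref{thm:cong}, Lemma \ref{lem:theta} and Proposition \ref{prop:interp}, we may define $\sL_\bfG=\varprojlim_m\Theta_m^\psi(\omega_\bfG)\in\Lambda$.

\begin{lem}\label{lem:eis}
We have $\mu(\sL_\bfG)=0$ and $\lambda(\sL_\bfG)=\lambda_{\varphi\chi,\Sigma_0}+\lambda_{\psi\chi,\Sigma_0}$.
\end{lem}

\begin{proof}
Let $\rho\ne1$ have conductor $p^m$, and put $\eta=\psi\chi\rho$. Then $D(1,\bfG,\chi\rho)=L(1,\eta)L(0,\psi'\chi\rho)$. By \eqref{eq:cond}, $\chi$ and $\psi\chi$ have the same conductor. The factorization of Gauss sums and the functional equation give, respectively,
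\[
\frac{\tau(\chi^{-1}\rho^{-1})}{\tau(\eta^{-1})}=\psi(p)^m\frac{\tau(\chi^{-1})}{\tau(\psi^{-1}\chi^{-1})},\qquad
\tau(\eta^{-1})\frac{L(1,\eta)}{(-2\pi i)^n}=\frac{L(0,\eta^{-1})}{(-2)^n\Delta_F^{1/2}} .
\]
Gauss sums of conductor prime to $p$ are $p$-adic units. So Proposition \ref{prop:interp} shows that
\[
\sL_\bfG=c\cdot\sL_{\psi'\chi}\cdot\iota(\sL_{\psi^{-1}\chi^{-1}}),\qquad c\in\cO^\times,
\]
where $\iota$ is the involution $\gamma\mapsto\gamma^{-1}$ of $\Lambda$. Moreover $\sL_{\psi'\chi}\equiv\sL_{\omega^{-1}\varphi\chi}\pmod\varpi$. The lemma follows from Wiles's theorem, the assumption on $\mu$, and \eqref{eq:prim}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (3)}

Take $y$ as in Theorem \ref{thm:cong}. By Lemma \ref{lem:eigen}, $y^+$ is a multiple of $\delta_\bfg$. Both classes lie in $L$, so $y^+=u\,\delta_\bfg$ with $u\in K$. Since $\alpha_\gp\equiv\psi(\gp)\pmod\varpi$, Lemma \ref{lem:theta} gives
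\[
\Theta_m^\psi(\omega_\bfG)\equiv\Theta_m^\alpha(y)=u\,\Theta_m^\alpha(\delta_\bfg)\pmod{\varpi\cO[\Gamma^{(m)}]}
\]
for every $m$. Hence $u\,\sL_p(\bff,\chi,T)$ lies in $\Lambda$, and
\[
u\,\sL_p(\bff,\chi,T)\equiv\sL_\bfG\pmod{\varpi\Lambda}.
\]
By Lemma \ref{lem:eis}, the right-hand side is non-zero modulo $\varpi$. So $u$ and $\sL_p(\bff,\chi,T)$ are non-zero. A non-zero scalar, whether or not it is a unit, does not change the distinguished polynomial. Therefore
\[
\lambda^{\mathrm{an}}_{\bff\otimes\chi}=\lambda(\sL_\bfG)=\lambda_{\varphi\chi,\Sigma_0}+\lambda_{\psi\chi,\Sigma_0}=\lambda^{\mathrm{alg}}_{\bff\otimes\chi},
\]
the last equality being part (1). \qed

\end{document}
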